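# A short proof of Edoukou's conjecture on Hermitian threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta and Manna determined the cubic threefolds that meet a non-degenerate Hermitian threefold in $\mathbb P^4(\mathbb F_{q^2})$ in the largest number of points, for $q\ge7$. We give a short proof of their theorem, using two counting arguments and Bézout's theorem for plane curves. The same proof works for every $q$ and every degree $d\le q$, and so settles Edoukou's conjecture.

## 1. Introduction

Let $q$ be a prime power. All points, subspaces and forms are defined over $\mathbb F_{q^2}$. Let $H$ be the set of points of a non-degenerate Hermitian threefold in $\mathbb P^4(\mathbb F_{q^2})$, and put
$$B_d=d(q^5+q^2)+q^3+1 .$$

**Theorem.** *Let $F$ be a nonzero form of degree $d$ on $\mathbb P^4$, with $1\le d\le q$, and let $S=\{P\in H: F(P)=0\}$. Then $|S|\le B_d$. Equality holds if and only if $V(F)$ is a union of $d$ distinct hyperplanes, none tangent to $H$, through a common plane that meets $H$ in a non-degenerate Hermitian curve.*

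**Previous results.** The case $d=1$ is classical [BC, C]. Edoukou [E] conjectured the theorem and proved it for $d=2$. The case $d=3$, $q\ge7$ is the main theorem of Datta and Manna [DM]. Their case analysis relies on:

- Sørensen's conjecture for Hermitian surfaces, proved by Beelen, Datta and Homma [BDH];
- Edoukou's classification of the largest quadric sections of $H$;
- the Aubry–Perret and Lachaud–Rolland bounds on rational points;
- a theorem of Datta on lines through a point of a surface.

Manna [M] extended the case $d=3$, $q\ge 7$ to higher dimensions, using the arguments of [DM] as the base of an induction. I know of no other proof for cubics, and no earlier proof for $d=3$, $q<7$ or for any $d\ge4$.

**What is new.** We prove the Datta–Manna theorem, including its equality case, without any of the results in this list and without the lemmas of [DM]. The proof also removes the restrictions $d=3$ and $q\ge7$.

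Counting point–generator incidences, and counting along the tangent hyperplanes at the points of one generator, are both techniques from [BDH] and [DM]. The final inclusion–exclusion step also appears there. The new idea is to include in both counts the multiplicity of $F$ at $P$ within the tangent hyperplane to $H$ at $P$. Along a suitable generator, these multiplicities are controlled by a single binary form of degree $d-1$.

## 2. Preliminaries

Write $\perp$ for the polarity of $H$, so that $P^\perp$ is the tangent hyperplane at $P\in H$. A *generator* is a line contained in $H$. We use the following basic facts [BC, C].

**(H1)** For $P\in H$, the set $P^\perp\cap H$ is a cone with vertex $P$ over a non-degenerate Hermitian plane curve. This curve is absolutely irreducible, has degree $q+1$, and has $q^3+1$ points. The $q^3+1$ lines of the cone are exactly the generators through $P$, and $P^\perp$ contains no other generator. In total, $H$ has $(q^3+1)(q^5+1)$ generators.

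**(H2)** If $\ell$ is a generator, then $\ell^\perp$ is a plane and $\ell^\perp\cap H=\ell$. The hyperplanes $P^\perp$ with $P\in\ell$ are the $q^2+1$ hyperplanes through $\ell^\perp$. They cover $\mathbb P^4$, so every point of $H$ lies on a generator meeting $\ell$.

**(H3)** A non-tangent hyperplane $\Sigma$ meets $H$ in a non-degenerate Hermitian surface. This surface has $B_1$ points and $(q+1)(q^3+1)$ generators, with $q+1$ through each point. A plane of $\Sigma$ meets it either in a non-degenerate Hermitian curve ($q^3+1$ points) or in $q+1$ concurrent lines ($q^3+q^2+1$ points).

Fix $F$ as in the theorem. Call a generator *full* if $F$ vanishes identically on it, and let $r_P$ be the number of full generators through $P$. Call $P\in S$ *exceptional* if $F$ vanishes identically on $P^\perp$. Since $F$ has at most $d$ linear factors, there are at most $d$ exceptional points.

Let $P\in S$ be non-exceptional. Choose coordinates $(t:u)=(t:u_1:u_2:u_3)$ on $P^\perp$ with $P=(1:0:0:0)$, and write
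$$F|_{P^\perp}=t^{d-m}f_m(u)+t^{d-m-1}f_{m+1}(u)+\dots+f_d(u),\qquad f_m\ne0, \tag{1}$$
where $f_i$ is a form of degree $i$. Put $m_P=m$. This is the multiplicity of $F|_{P^\perp}$ at $P$, and $1\le m_P\le d$. Restricting a form to a subspace through $P$ cannot lower its multiplicity at $P$.

**Lemma 1.** *Let $P\in S$ be non-exceptional.*

*(a) A non-full generator through $P$ contains at most $d-m_P$ other points of $S$.*

*(b) $r_P\le m_P(q+1)$.*

*(c) If $m_P=1$, all full generators through $P$ lie in the plane $\pi_P=\{f_1=0\}$ of $P^\perp$.*

*Proof.* By (H1), the generators through $P$ join $P$ to the points $u$ of a non-degenerate Hermitian curve $U$ in the plane $t=0$. For fixed $u$, the expression (1) is a polynomial in $t$ of degree at most $d-m$. If the generator is not full, this polynomial is nonzero, which gives (a).

If the generator is full, then $f_m(u)=0$, which gives (c). Since $U$ is absolutely irreducible of degree $q+1>m$, it has no component in common with the curve $f_m=0$. Bézout's theorem gives (b). ∎

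## 3. The upper bound

**Lemma 2.** *Let $\ell$ be a full generator containing no exceptional point. Then*
$$|S|\le B_d+q(q+1)\Big(\sum_{P\in\ell}(m_P-1)-(d-1)\Big). \tag{2}$$
*If equality holds, then $r_P=m_P(q+1)$ for every $P\in\ell$.*

*Proof.* For $P\in\ell$, let $N_P$ be the number of points of $S$, including $P$, on the $q^3$ generators through $P$ other than $\ell$. By (H2), $|S|\le\sum_{P\in\ell}N_P$. With $m=m_P$, Lemma 1(a) gives
$$N_P\le 1+(r_P-1)q^2+(q^3+1-r_P)(d-m).$$
The right side is strictly increasing in $r_P$, because $q^2>d-m$. By Lemma 1(b) we may replace $r_P$ by $m(q+1)$. Rearranging, we get
$$\begin{aligned}
N_P&\le dq^3-(d-1)q+1+(m-1)(q+1)(q-d+m)\\
&\le dq^3-(d-1)q+1+(m-1)(q+1)q .
\end{aligned}$$
Now sum over the $q^2+1$ points of $\ell$, and use
$$(q^2+1)\big(dq^3-(d-1)q+1\big)=B_d-(d-1)q(q+1).$$
This proves (2), with strict inequality if some $r_P<m_P(q+1)$. ∎

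We now prove $|S|\le B_d$ in two cases.

### Case 1: some non-exceptional $Q\in S$ has $m_Q=1$ and $r_Q\ge2$

Let $\ell$ be a full generator through $Q$. The plane $\pi_Q$ contains at least two generators, while $\ell^\perp$ contains only one. Hence $\pi_Q\neq\ell^\perp$. So the linear form $f_1$ at $Q$ is nonzero on $\ell^\perp$, and $F|_{\ell^\perp}$ has multiplicity exactly $1$ at $Q$. If $z=0$ is the equation of $\ell$ in $\ell^\perp$, this means that
$$F|_{\ell^\perp}=zE,\qquad \deg E=d-1,\qquad E(Q)\ne0 .$$

Every $P\in\ell$ satisfies $\ell^\perp\subset P^\perp$. Therefore $P$ is not exceptional, and
$$m_P\le \operatorname{mult}_P(zE)=1+\operatorname{mult}_P(E)\le1+\operatorname{mult}_P(E|_\ell).$$
Since $E|_\ell$ is a nonzero binary form of degree $d-1$, we obtain
$$\sum_{P\in\ell}(m_P-1)\le d-1. \tag{3}$$
Lemma 2 now gives $|S|\le B_d$.

### Case 2: $r_P\le1$ whenever $m_P=1$

Suppose that $q\ge3$. Consider the pairs $(P,\ell)$ in which $P\in S$ is non-exceptional and $\ell$ is a non-full generator through $P$. Give such a pair the weight $m_P$.

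Each generator receives total weight at most $d$, since $F|_\ell$ has a zero of order at least $m_P$ at $P$. Each non-exceptional $P\in S$ receives total weight $m_P(q^3+1-r_P)$, and we claim that this is at least $q^3$. For $m_P=1$, this is the hypothesis of the case. For $m_P\ge2$, Lemma 1(b) gives $r_P\le q(q+1)$, so the weight is at least $2(q^3-q^2-q+1)$, which exceeds $q^3$ for $q\ge3$. Hence
$$(|S|-d)\,q^3\le d(q^3+1)(q^5+1). \tag{4}$$

(For $q=2$, which does not arise for cubics, also give the weight $d/5$ to each pair with $\ell$ full. A line has five points, so each generator still receives at most $d$. If $m_P=2$, then $d=2$ and $r_P\le6$, so $P$ receives $2(9-r_P)+2r_P/5>8$. Thus (4) holds here too.)

From (4) and $d\le q$ we get the strict inequality
$$|S|\le d(q^5+q^2)+2d+\frac d{q^3}<B_d .$$

## 4. The case of equality

A union of $d$ hyperplanes as in the theorem contains $dB_1-(d-1)(q^3+1)=B_d$ points of $H$. Such unions exist. In coordinates where $H$ is $\sum x_i^{q+1}=0$, the plane $x_0=x_1=0$ lies in $q^2-q\ge d$ non-tangent hyperplanes.

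Conversely, suppose that $|S|=B_d$. We use induction on $d$. For $d=1$ the claim follows from (H1) and (H3), since a tangent hyperplane contains only $q^5+q^2+1$ points of $H$.

Let $d\ge2$. The bound in Case 2 is strict, so we are in Case 1. Take $Q$ and $\ell$ as there. By (3), equality holds in (2).

**Step 1: $V(F)$ contains a non-tangent hyperplane.** By (3), at least $q^2+2-d>d$ points $P\in\ell$ have $m_P=1$. For each of them, Lemma 2 gives $r_P=q+1$. So $F$ vanishes on more than $d$ lines of the plane $\pi_P$, and therefore vanishes identically on $\pi_P$.

These planes are distinct, since $\pi_P=\pi_{P'}$ with $P\ne P'$ would give $\pi_P=P^\perp\cap P'^\perp=\ell^\perp$, which contains only one generator. They all contain $\ell$, so they pass through $Q$. As $m_Q=1$, the differential of $F$ at $Q$ is nonzero, and the planes all lie in the tangent hyperplane $\Sigma$ to $V(F)$ at $Q$. Thus $F$ vanishes on more than $d$ planes of $\Sigma$, and therefore vanishes identically on $\Sigma$.

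If $\Sigma=R^\perp$ for some $R\in H$, then $R$ is exceptional and lies on $\ell$ by (H1). But $\ell$ has no exceptional point. So $\Sigma$ is not tangent to $H$.

**Step 2: removing this hyperplane.** Write $F=LG$ with $L$ linear and $\Sigma=V(L)$. Put $T=\Sigma\cap H$ and $S'=\{P\in H:G(P)=0\}$.

Every generator in $T$ meets $S'$. Otherwise it would be a full generator all of whose points are non-exceptional with $m_P=1$, and Lemma 2 would give $|S|<B_d$. There are $(q+1)(q^3+1)$ generators in $T$, with $q+1$ through each point, so $|T\cap S'|\ge q^3+1$. Applying the upper bound to $G$, we find
$$B_d=|S'|+|T|-|T\cap S'|\le B_{d-1}+B_1-(q^3+1)=B_d .$$
Hence $|S'|=B_{d-1}$ and $|T\cap S'|=q^3+1$.

By induction, $V(G)$ is a union of distinct non-tangent hyperplanes $\Sigma_1,\dots,\Sigma_{d-1}$. None of them is $\Sigma$, because $T\not\subset S'$. Each set $T\cap\Sigma_i$ lies in $T\cap S'$ and has at least $q^3+1$ points by (H3). So each equals $T\cap S'$, and by (H3) this set is a non-degenerate Hermitian curve. The plane it spans lies in all of $\Sigma,\Sigma_1,\dots,\Sigma_{d-1}$. This completes the proof of the theorem. ∎
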